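\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[top=25mm, bottom=20mm, left=30mm, right=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\bN{\mathbb N}
\def\bZ{\mathbb Z}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Ternary expansions of $2^n$: below the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s conjectured that only finitely many powers $2^n$ can be written
in base $3$ without the digit $2$. The number of such exponents $n\leq N$
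is $O(N^{0.631})$ by a theorem of Narkiewicz, and $O(N^{0.606})$ by a
recent theorem of Yu. We prove that it is
\[
 O(N^{0.489}).
\]
The proof uses the leading and the trailing digits of $2^n$ together,
as Lagarias proposed. Its main tool is a $3$-adic slicing theorem for
digit sets, which we prove with entropy.
\end{abstract}
\maketitle

\section{Introduction}

Denote by $C$ the set of sums of distinct powers of $3$ in
$\bN=\{1,2,\dots\}$, and put
\[
 T=\{n\in\bN:2^n\in C\},\qquad \alpha=\log2/\log3=0.6309\ldots.
\]
The number $2^n$ has about $\alpha n$ ternary digits. If they were random,
they would all avoid $2$ with probability about $(2/3)^{\alpha n}$.
These probabilities have a finite sum, which supports the following
conjecture from \cite{Erd}.

\begin{conj}[Erd\H{o}s]
The set $T$ is finite.
\end{conj}

The only known elements of $T$ are $2$ and $8$. In 1980, Narkiewicz
\cite{Nar} proved $\#(T\cap[1,N])\ll N^\alpha$ by looking at the trailing
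digits of $2^n$. Lagarias \cite[Theorem 1.1]{Lag} obtained a weaker power
saving from the leading digits. He asked whether the two kinds of digits
can be combined to lower the exponent $\alpha$ \cite[Section 1.6]{Lag}.
The exponent was recently lowered by Yu \cite{Yu}, through Fourier
analysis of the trailing digits alone.

\begin{thm}[Yu]
If $I\subset\bN$ consists of $N$ consecutive integers, then
\[
 \#(T\cap I)\ll N^{(2\alpha+1)/(5-2\alpha)}=N^{0.6050\ldots}.
\]
\end{thm}

Yu also reports, without stating a value, that longer Fourier arguments
give a further saving. We follow the route proposed by Lagarias and
obtain an exponent below $1/2$.

\begin{thm}\label{thm:main}
Let $\lambda\in\bN$, and let $I\subset\bN$ consist of $N$ consecutive
integers. Then
\[
 \#\{n\in I:\lambda2^n\in C\}\ll N^{0.489},
\]
where the implied constant is absolute. In particular,
$\#(T\cap I)\ll N^{0.489}$.
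\end{thm}

The saving over $\alpha$ thus grows from $0.0258\ldots$ to more than
$0.141$. The first step of the proof involves only trailing digits, so it
applies to all $3$-adic orbits. Let $\Sigma\subset\bZ_3$ be the set of
$3$-adic integers with digits in $\{0,1\}$. The next result improves the
bound $2N^\alpha$ of \cite[Theorem 1.4]{Lag}.

\begin{thm}\label{thm:adic}
Let $\lambda\in\bZ_3$ be nonzero, and let $I$ be as above. Then
\[
 \#\{n\in I:\lambda2^n\in\Sigma\}\ll N^{0.533},
\]
where the implied constant is absolute.
\end{thm}

\begin{rem}
We do not reach the bound $O_\epsilon(N^\epsilon)$, still less the
conjecture. Our argument sees only $O(\log N)$ digits at the two ends of
$2^n$. The implied constants come from compactness arguments and are not
computed.
\end{rem}

\subsection*{Acknowledgments and AI disclosure}

This paper was written by an AI system. Proposition~\ref{prop:slice} is a
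$3$-adic counterpart of the real slicing theorems of Shmerkin \cite{Shm};
see also Wu \cite{Wu}. The use of submultiplicative $L^q$ sums comes from
\cite{Shm}, and the passage to a quotient by a saturated direction from
Corso--Shmerkin \cite{CS}. Entropy growth under addition, and separation
at infinitely many scales, are ideas of Hochman \cite{Hoc}.
Lemma~\ref{lem:stars} is an energy increment argument in the spirit of
correlation rounding \cite{RT}. Intersections of multiplicative translates
of $\Sigma$ were introduced in \cite{Lag} and studied further in \cite{AL}.

\section{An outline of the argument}\label{sec:idea}

This section is informal and is not used in the proofs.

All elements of $T$ are even. Suppose that $N^\beta$ of the numbers
$x=4^k$, $k\leq N$, lie in $C$. Their leading digits force
$\log_3x\bmod1$ into a set of dimension $\alpha$. So most of them have a
neighbour $x'=4^dx\in C$ with $\|d\log_34\|$ at most about
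$N^{-\beta/\alpha}$, where $\|\cdot\|$ is the distance to $\bZ$. We expect
only $N^{1-\beta/\alpha}$ integers $|d|\leq N$ with this property.

Now fix $d$ and look at the trailing digits. We have
$x\in\Sigma\cap4^{-d}\Sigma$. This is a slice of $\Sigma\times\Sigma$, of
expected dimension $2\alpha-1$. If the solutions are distinguished by
their last $K$ digits, we should therefore have
\begin{equation}\label{eq:ideal}
 N^\beta\lessapprox N^{1-\beta/\alpha}\,3^{(2\alpha-1)K}.
\end{equation}
The most favourable case $2^K=N^\beta$ would give
$\beta\leq\alpha/(2-\alpha)=0.4608\ldots$. Three difficulties account for
the gap between this number and $0.489$.

First, the slope $4^d$ may be $3$-adically very close to $1$, and the
slice of slope $1$ is large. We write $4^d=1+3^tv$ and reveal the digits
of $x$ in groups of $t$. The slicing theorem is applied to the pair
$(x,vx)$ in each group. This gives
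$(5\alpha-2)/4=0.288\ldots$ in place of $2\alpha-1=0.261\ldots$.

Second, $K$ may be large. In that case most solutions have neighbours
which are very close $3$-adically. Counting a solution together with three
such neighbours shows that $3^K$ is at most about $N^{0.86}$. This step
also proves Theorem~\ref{thm:adic}.

Third, $\log_34$ may be close to a rational whose denominator is divisible
by a large power of $3$. Then closeness on the circle can force $t$ to be
large. We show that the solutions then occupy few classes modulo $3^t$,
by running the neighbour argument a second time for these classes.

\section{The proof}

\subsection{Slices of digit sets}

Fix integers $L,R\geq1$ and put $b=3^L$, $D=R+1$. A \emph{digit} is an
integer vector in $(-b/2,b/2)^D$. Every element of $\bZ_3^D$ has a unique
expansion $\sum_{j\geq0}\omega_jb^j$ in digits. Given nonempty sets of
digits $A_0,\dots,A_{r-1}$, we call
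\[
 A=\Big\{\sum_{j<r}\omega_jb^j:\omega_j\in A_j\Big\}
\]
a \emph{digit set of length $r$}. It is \emph{thin} if $\#A_j\leq b^R$
for all $j$.

Let $0\leq c\leq R$, and let $\pi:\bZ_3^D\to\bZ_3^c$ be surjective and
$\bZ_3$-linear. For $a\in(\bZ/b^r\bZ)^c$, put
\[
 \nu_A(a)=\#\{z\in A:\pi z\equiv a\bmod b^r\},\qquad
 M_\pi(r)=\max_{A,a}\nu_A(a),
\]
where $A$ runs over the thin digit sets of length $r$. Fixing the first
$r$ digits shows that $M_\pi(r+r')\leq M_\pi(r)M_\pi(r')$. Hence
\[
 s(\pi)=\lim_{r\to\infty}r^{-1}\log_bM_\pi(r)
\]
exists. We call $\pi$ \emph{irrational} if its kernel contains a vector
whose coordinates are linearly independent over $\bQ$.

In this subsection, logarithms, Shannon entropy $H$ and mutual
information $I$ are taken to base $b$.

\begin{lem}\label{lem:sep}
Let $\pi$ be irrational and $c\geq1$. For infinitely many $r$, every fibre
of $\pi$ modulo $b^{(D+1)r}$ contains at most $b^{(R-c)r}$ integer points
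of $(-b^r/2,b^r/2)^D$.
\end{lem}

\begin{proof}
Put $k=R-c$, so that $\ker\pi$ has rank $k+1<D$. Let $W_r$ be the
$\bQ$-span of
\[
 P_r=\{z\in\bZ^D:\|z\|_\infty\leq b^r,\
                  \pi z\equiv0\bmod b^{(D+1)r}\}.
\]
An affine subspace of dimension at most $k$ contains at most $b^{kr}$
integer points of the cube. So it suffices to show that $\dim W_r\leq k$
infinitely often. Suppose that this is false.

Each vector in $P_r\cup P_{r+1}$ is congruent modulo $b^{(D+1)r}$ to an
element of $\ker\pi$. Any minor of order $k+2$ formed from these vectors
is thus divisible by $b^{(D+1)r}$. Its size is at most $D!\,b^{D(r+1)}$,
so it vanishes for large $r$. It follows that, for all large $r$, the
spaces $W_r$ equal one space $W$ of dimension $k+1$.

Fix $z\in W\cap\bZ^D$. By Cramer's rule, there is a nonzero integer
$\Delta$ with $|\Delta|\leq D!\,b^{Dr}$ such that $\Delta z$ is an integer
combination of elements of $P_r$. Hence $|\pi z|_3\leq D!\,b^{-r}$ for all
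large $r$, and $\pi z=0$. Comparing dimensions, $\ker\pi$ lies in the
$\bQ_3$-span of the proper rational subspace $W$. This contradicts
irrationality.
\end{proof}

\begin{lem}\label{lem:inv}
Given $c,m\geq1$ and $\eta>0$, there is $\iota>0$ with the following
property. Let $Y,U$ be random elements of $(\bZ/b^m\bZ)^c$ with
\[
 H(Y\bmod b)\geq\eta,\qquad I(Y;U)+I(Y;Y+U)\leq\iota.
\]
Then $H(U)\geq H(\psi U)+m-2$ for some surjective linear map
$\psi:\bZ_3^c\to\bZ_3^{c-1}$.
\end{lem}

\begin{proof}
The laws of $(Y,U)$ form a compact set on which all the entropies are
continuous. So it is enough to prove the conclusion with $m-1$ in place of
$m-2$ when both informations vanish. In that case $U+y$ has the same law
for all $y$ in the support of $Y$. Thus the law of $U$ is invariant under
translation by some $g\not\equiv0\bmod b$, and $g$ has order at least
$b^{m-1}$. Choose $\psi$ with $\psi g=0$. Then $H(U\mid\psi U)\geq m-1$.
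\end{proof}

\begin{prop}\label{prop:slice}
If $\pi$ is irrational, then $s(\pi)\leq R-c$.
\end{prop}

\begin{proof}
We use induction on $c$. The case $c=0$ is the definition of thinness.
Let $c\geq1$, put $k=R-c$, and suppose that $s(\pi)=k+3\eta$ with
$\eta>0$. Fix $q=\max\{2,D/\eta\}$ and define
\[
 Z_A=\sum_a\nu_A(a)^q,\qquad Z(r)=\max_AZ_A,
\]
the maximum being over thin digit sets of length $r$. Split a digit set as
$A=A'+b^rA''$, with $A'$ of length $r$. On the lifts of a class
$a\bmod b^r$, the function $\nu_A$ is a sum of $\nu_{A'}(a)$ translates of
$\nu_{A''}$. Minkowski's inequality gives $Z_A\leq Z_{A'}Z_{A''}$.
Since also $Z(r)\geq M_\pi(r)^q$, there is $\tau\geq q(k+3\eta)$ with
\begin{equation}\label{eq:tau}
 \tau r\leq\log Z(r)\leq\tau r+o(r).
\end{equation}

If $z$ is any random element of a digit set $A$ of length $r$, and
$a=\pi z\bmod b^r$, then
\begin{equation}\label{eq:var}
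 qH(z)-(q-1)H(a)=H(a)+qH(z\mid a)
 \leq\log Z_A-\mathrm{KL}\big(a\,\big\|\,\nu_A^q/Z_A\big).
\end{equation}
Here $\mathrm{KL}\geq0$ is relative entropy, and we used
$H(z\mid a)\leq\mathbb E\log\nu_A(a)$. The left side equals $\log Z_A$
if $a$ has law $\nu_A^q/Z_A$ and $z$ is uniform on each fibre.

\medskip\noindent\emph{Step 1: an almost independent carry.}
Let $r\to\infty$ along the sequence from Lemma~\ref{lem:sep}. Choose a thin
digit set of length $(D+1)r$ and a random element $z$ of it for which the
left side of \eqref{eq:var} is $\log Z((D+1)r)$. Write $z=z_1+b^rz_2$,
where $z_1$ consists of the first $r$ digits. Define
$a_1\in\{0,\dots,b^r-1\}^c$ and $y,a_2\in(\bZ/b^{Dr}\bZ)^c$ by
\[
 \pi z_1\equiv a_1+b^ry\bmod b^{(D+1)r},\qquad
 a_2=\pi z_2\bmod b^{Dr}.
\]
The residue of $\pi z$ carries the same information as $(a_1,y+a_2)$, so
its entropy is $H(a_1)+H(a_2\mid z_1)+I(z_1;y+a_2\mid a_1)$. Therefore
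\[
 \log Z((D+1)r)=\Phi_1+\Phi_2-(q-1)I(z_1;y+a_2\mid a_1),
\]
where
\[
 \Phi_1=H(a_1)+qH(z_1\mid a_1),\qquad
 \Phi_2=qH(z_2\mid z_1)-(q-1)H(a_2\mid z_1).
\]
By \eqref{eq:var}, $\Phi_1\leq\log Z(r)$. Apply \eqref{eq:var} also to
$z_2$ conditioned on $z_1$. The reference measure does not depend on
$z_1$, so the average relative entropy is at least $I(z_1;a_2)$. Thus
$\Phi_2\leq\log Z(Dr)-I(z_1;a_2)$. Comparison with \eqref{eq:tau} shows
that $\Phi_1=\tau r+o(r)$, $\Phi_2=\tau Dr+o(r)$, and that both
informations are $o(r)$. As $a_1$ and $y$ are functions of $z_1$, we get
\begin{gather}
 I(y;a_2\mid a_1)+I(y;y+a_2\mid a_1)=o(r),\label{eq:indep}\\
 qH(z_2\mid z_1)-(q-1)H(a_2)=\tau Dr+o(r).\label{eq:global}
\end{gather}
Since $H(a_1)\leq cr\leq q\eta r$, we also get
$H(z_1\mid a_1)\geq(k+2\eta)r-o(r)$. Lemma~\ref{lem:sep} gives
$H(z_1\mid a_1,y)\leq kr$. Together with \eqref{eq:indep}, this yields
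\begin{equation}\label{eq:carry}
 H(y\mid a_1,a_2)\geq2\eta r-o(r).
\end{equation}

\medskip\noindent\emph{Step 2: short windows.}
Fix a large integer $m$, independent of $r$. For $0\leq i\leq Dr-m$, let
$\zeta_i$ be the vector formed by the digits $i,\dots,i+m-1$ of $z_2$.
Form $Y_i,U_i\in(\bZ/b^m\bZ)^c$ in the same way from the usual base $b$
expansions of $y,a_2$. Put
\[
 \cG_i=(a_1,\ y\bmod b^i,\ a_2\bmod b^i),\qquad
 \cF_i=(z_1,\ z_2\bmod b^i).
\]
Then $\cF_i$ determines $\cG_i$. Given $\cF_i$, the variable $U_i$ is a
translate of $\pi\zeta_i\bmod b^m$. Given $\cG_i$, the corresponding window
of $y+a_2$ is a translate of $Y_i+U_i$.

A \emph{window} is a pair $(i,g)$, where $g$ is a value of $\cG_i$. We
choose $i$ uniformly and $g$ according to the law of $\cG_i$. A subscript
$g$ means conditioning on $\cG_i=g$. Put
\[
 \Phi(i,g)=qH_g(\zeta_i\mid\cF_i)-(q-1)H_g(U_i).
\]
Since $H_g(U_i)\geq H_g(U_i\mid\cF_i)$, \eqref{eq:var} gives
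\begin{equation}\label{eq:upper}
 \Phi(i,g)\leq\log Z(m).
\end{equation}
We apply the chain rule along each progression of $i$ modulo $m$. This
gives $\sum_iH(\zeta_i\mid\cF_i)\geq mH(z_2\mid z_1)-O(1)$ and
$\sum_iH(U_i\mid\cG_i)\leq mH(a_2)$. By \eqref{eq:global},
\begin{equation}\label{eq:lower}
 \mathbb E\,\Phi(i,g)\geq\tau m-o(1).
\end{equation}
In the same way, \eqref{eq:indep} gives
\[
 \mathbb E\big(I_g(Y_i;U_i)+I_g(Y_i;Y_i+U_i)\big)=o(1),
\]
and \eqref{eq:carry} gives
$\mathbb E\,H_g(Y_i\bmod b)\geq2\eta/D-o(1)$. The last entropy never
exceeds $c$, so it is at least $\eta/D$ with probability at least
$\eta/(cD)-o(1)$. By Lemma~\ref{lem:inv}, for large $r$ a random window
has probability at least $p_0=\eta/D^2$ of admitting a surjection $\psi$
with
\begin{equation}\label{eq:saturated}
 H_g(U_i)\geq H_g(\psi U_i)+m-2.
\end{equation}

\medskip\noindent\emph{Step 3: the induction hypothesis.}
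Each map $\psi\pi$ is irrational, so $s(\psi\pi)\leq k+1$. The surjections
$\psi$ form a compact set, and $M_{\psi\pi}(j)$ depends only on
$\psi\bmod b^j$. A finite covering and submultiplicativity show that, for
all large $m$, we have $M_{\psi\pi}(m)\leq b^{(k+1+\eta)m}$ for every
$\psi$. At a window satisfying \eqref{eq:saturated}, it follows that
\[
 H_g(\zeta_i\mid\cF_i)\leq H_g(\psi U_i)+(k+1+\eta)m
 \leq H_g(U_i)+(k+\eta)m+2.
\]
For $m\geq2q$, such a window has
\[
 \Phi(i,g)\leq cm+q(k+\eta)m+2q\leq(\tau-1)m\leq\log Z(m)-m.
\]
Now \eqref{eq:upper} and \eqref{eq:lower} give
$\log Z(m)\geq(\tau+p_0)m$ for all large $m$. This contradicts
\eqref{eq:tau}.
\end{proof}

\subsection{Choosing neighbours}

Fix a small $\epsilon\in(0,1/10)$. From now on
$L=\lceil\epsilon^{-4}\rceil$, $b=3^L$ and $R\in\{1,3\}$. For
$v\in\bZ_3^R$, define
\[
 \pi_v:\bZ_3\times\bZ_3^R\to\bZ_3^R,\qquad\pi_v(x,w)=w-xv.
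\]
Let $G_R(r_0)$ be the set of $v$ with $M_{\pi_v}(r)\leq b^{\epsilon r}$
for some $1\leq r\leq r_0$.

\begin{lem}\label{lem:good}
There is $r_0=r_0(\epsilon)$ with the following property. Let $\mu$ be a
probability measure on $\bZ_3$ giving mass at most $b^{-\epsilon^4j}$ to
each class modulo $b^j$, for $j\leq r_0$. Then
$\mu^{\otimes R}(G_R(r_0))\geq3/4$ for $R=1,3$.
\end{lem}

\begin{proof}
Otherwise, take a weak limit $\mu$ of counterexamples with
$r_0\to\infty$ and $R$ fixed. It has no atoms, so $\mu^{\otimes R}$
vanishes on every rational affine hyperplane. Thus $\pi_v$ is irrational
for almost every $v$, and then $s(\pi_v)=0$ by
Proposition~\ref{prop:slice}. The sets $G_R(r)$ increase with $r$, so one
of them has measure greater than $3/4$. This set is open and closed, so
the same holds for all but finitely many of the counterexamples. This is
a contradiction.
\end{proof}

Fix this $r_0$ and call the elements of $G_R(r_0)$ \emph{good}. If $v$ is
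good, then $M_{\pi_v}(r)\leq b^{Rr_0+\epsilon r}$ for all $r$. Given any
digit set $A$ of length $r$, we can split each $A_j$ into
$\lceil b^{-R}\#A_j\rceil$ parts of size at most $b^R$. So for
$\pi=\pi_v$ with $v$ good,
\begin{equation}\label{eq:fibre}
 \max_a\nu_A(a)\leq
 b^{Rr_0}\prod_{j<r}\big(2b^\epsilon\max\{1,b^{-R}\#A_j\}\big).
\end{equation}

In both theorems we may remove powers of $3$ from $\lambda$, split $I$ by
parity, and absorb the first exponent into $\lambda$. Enlarging $N$ by a
bounded factor, it is enough to estimate the size of
\[
 X=\Sigma\cap\{\lambda4^k:0\leq k<N/3\},\qquad N=3^n,
\]
where $\lambda$ is a $3$-adic unit and $n$ now denotes a large multiple
of $L$. Since $4$ has order $3^{u-1}$ modulo $3^u$ for $u\geq1$, the
elements of $X$ are distinct modulo $3^n$.

Write $[Y]_u$ for the number of classes modulo $3^u$ which meet $Y$, and
$y^+=\max\{y,0\}$. The notation $U\lesssim V$ means that
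$U\leq N^{O(\epsilon)}V$ for $n\geq n_0(\epsilon)$, with an absolute
constant in the exponent. Nothing will depend on $\lambda$. The $j$th
\emph{block} of $x\in\Sigma$ consists of its ternary digits in positions
$jL,\dots,(j+1)L-1$. We also regard it as an integer in $[0,b/2)$.

\begin{defn}
Let $t$ be a multiple of $L$ with $\sqrt n\leq t<n$. A \emph{star} of
depth $t$ with centre $x_0$ is a tuple $(x_0,x_1,x_2,x_3)$ of distinct
elements of $X$, with $x_i=(1+3^tv_i)x_0$ and $v_i\in\bZ_3$, such that the
following hold for both $R=1$ and $R=3$.
\begin{enumerate}
\item The vector $(v_1,\dots,v_R)$ is good.
\item Let $\sigma_j$ be the proportion of positions in the $j$th block at
which $x_0,\dots,x_R$ all have the same digit. Then
\begin{equation}\label{eq:agree}
 \sum_{j<2n/L}(2^{-R}-\sigma_j)^+\leq16\epsilon n/L.
\end{equation}
\end{enumerate}
\end{defn}

The second condition says that, in most blocks, the points agree
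essentially at least as often as independent random digits would.

\begin{lem}\label{lem:stars}
For large $n$, every $X'\subset X$ with $\#X'\geq N^\epsilon$ contains a
star.
\end{lem}

\begin{proof}
Identify each point with the vector in $\{0,1\}^{2n}$ of its first $2n$
digits, and write $\overline Y$ for the mean of a set $Y$. Choose a
nonempty $Y\subset X'$ maximizing
\[
 \log_3\#Y+\frac\epsilon4\|\overline Y\|_2^2.
\]
Comparison with $X'$ gives $\#Y\geq N^{\epsilon/2}$. Put $p=\overline Y$.
On $Y$, the function $\langle x-p,p\rangle$ has mean zero and is at most
$2n$. So $Y_1=\{x\in Y:\langle x-p,p\rangle\geq-1\}$ has at least
$\#Y/(2n+1)$ elements. For nonempty $Z\subset Y_1$, maximality gives
\[
 \|\overline Z-p\|_2^2\leq\|\overline Z\|_2^2-\|p\|_2^2+2
 \leq\frac4\epsilon\log_3\frac{\#Y}{\#Z}+2.
\]
Fix $y\in[-1,1]^{2n}$ and take
$Z=\{x\in Y_1:\langle x-p,y\rangle>4\epsilon n\}$. If $Z$ is nonempty, the
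left side exceeds $8\epsilon^2n$ by Cauchy--Schwarz. Hence
$\#Z\leq N^{-\epsilon^3}\#Y$. We apply this to the
$2^{2n/L}\leq N^{2\epsilon^4}$ vectors obtained from $y$ by changing signs
on whole blocks. Thus all but $N^{2\epsilon^4-\epsilon^3}\#Y$ points
$x\in Y_1$ satisfy
\begin{equation}\label{eq:conc}
 \sum_{j<2n/L}|\langle x-p,y\rangle_j|\leq4\epsilon n,
\end{equation}
where $\langle\cdot,\cdot\rangle_j$ is the inner product over the $j$th
block.

Next choose a multiple $t$ of $L$ in $[\sqrt n,2n]$, and the intersection
$Y_2$ of $Y_1$ with a class modulo $3^t$, so as to maximize
$3^{\epsilon^4t}\#Y_2$. Comparison with the smallest allowed $t$ gives
$\#Y_2\geq N^{-3\epsilon^4}\#Y$. In particular $\#Y_2\to\infty$ and $t<n$.
By maximality, for $j\leq r_0$ each class modulo $3^tb^j$ contains at most
a proportion $b^{-\epsilon^4j}$ of $Y_2$.

Pick $x_0,\dots,x_3$ independently and uniformly from $Y_2$. They are
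distinct with probability $1-o(1)$. Conditioning on $x_0$ and using
Lemma~\ref{lem:good}, condition (1) holds for both values of $R$ with
probability at least $1/2$.

The indicator that $\xi_0,\dots,\xi_R\in\{0,1\}$ agree is
$\prod_i\xi_i+\prod_i(1-\xi_i)$. On $[0,1]^{R+1}$, this function is affine
in each variable with slope in $[-1,1]$, and it is at least $2^{-R}$ on
the diagonal. In the resulting formula for $L\sigma_j$, replace
$x_0,\dots,x_R$ by $p$, one at a time. At each replacement the vector of
slopes is independent of the point being replaced. By \eqref{eq:conc},
the absolute changes in the $L\sigma_j$ sum to at most $4\epsilon n$,
except with probability $N^{5\epsilon^4-\epsilon^3}=o(1)$. There are at
most four replacements, so \eqref{eq:agree} holds with probability
$1-o(1)$.
\end{proof}

\subsection{The trailing digits}

Put $\eta_R=(R+1)\alpha-R$ and $2\gamma_R=\eta_R+\alpha(1-2^{-R})$. Thus
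\[
 \gamma:=\gamma_1=\frac{5\alpha-2}4=0.288662\ldots,\qquad
 2\gamma_3=\frac{39\alpha}8-3=0.075782\ldots,
\]
and $\eta_R\leq\gamma_R$ in both cases. The following is our substitute
for the factor $3^{(2\alpha-1)K}$ in \eqref{eq:ideal}.

\begin{prop}\label{prop:count}
Let $R\in\{1,3\}$, $1\leq K\leq n$ and $X'\subset X$. Suppose that each
point of $X'$ is the centre of a chosen star of depth $t$, and that the
vectors $(v_1,\dots,v_R)$ of these stars take at most $E$ values modulo
$3^K$. Then
\begin{equation}\label{eq:count}
 [X']_K\lesssim E\,3^{\gamma_R(K+t)}.
\end{equation}
If $R=1$ and $t\leq K$, then also
\begin{equation}\label{eq:count2}
 [X']_K\lesssim E\,3^{\gamma K}[X']_t^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Rounding $K$ down, we may write $K=JL$ and $t=\ell L$. At the cost of a
factor $E$, we fix a good $v$ and assume that all the vectors are
congruent to $v$ modulo $3^K$. At the cost of a factor
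$(L+1)^{2n/L}\lesssim1$, we also fix all the numbers $\sigma_j$. Note that
$\sigma_j=1$ for $j<\ell$.

For a star with centre $x=x_0$, put $w=3^{-t}(x_1-x_0,\dots,x_R-x_0)$.
Then
\begin{equation}\label{eq:line}
 \pi_v(x,w)\equiv0\bmod b^J.
\end{equation}
The $j$th digit of $(x,w)$ consists of the $j$th block of $x$ and a vector
$w_j$. The entries of $w_j$ are the differences between the $(j+\ell)$th
blocks of $x_i$ and of $x_0$. Balanced ternary expansions are unique, so
$w_j$ determines these differences position by position. It therefore
determines the positions of agreement in that block, and the digits of
$x_0,\dots,x_R$ at all its other positions.

Let $W(\sigma)$ be the set of difference vectors of $(R+1)$-tuples of
blocks which agree in exactly $\sigma L$ positions. Each such vector
comes from $2^{\sigma L}$ tuples, so
\begin{equation}\label{eq:W}
 \#W(\sigma)\leq b^{\alpha(R+1-\sigma)}.
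\end{equation}
For $R=1$, the binomial expansion of $(4+2)^L$ also gives
\begin{equation}\label{eq:W1}
 \#W(\sigma)=\binom L{\sigma L}2^{(1-\sigma)L}
 \leq6^L4^{-\sigma L}=b^{1+\alpha-2\alpha\sigma}.
\end{equation}
Put
\[
 h_j=\big(\alpha\sigma_j+\log_b\#W(\sigma_{j+\ell})-R\big)^+.
\]

Suppose that $x\bmod b^{i\ell}$ is known, and consider the range
$i\ell\leq j<\min\{(i+1)\ell,J\}$. By \eqref{eq:line}, we know
$w\bmod b^{i\ell}$. So the $j$th block of $x$ lies in a known set of size
$b^{\alpha\sigma_j}$: for $i\geq1$ this set is determined by $w_{j-\ell}$,
and for $i=0$ it consists of all blocks. Also
$w_j\in W(\sigma_{j+\ell})$. The digits of $(x,w)$ in this range thus form
an element of a known digit set. By \eqref{eq:line}, that element lies in
a known fibre of $\pi_v$. By \eqref{eq:fibre}, there are at most
\[
 b^{Rr_0}\prod_j2b^{\epsilon+h_j}
\]
ways to continue $x$ through the range. There are at most $\sqrt n+1$
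ranges, so all factors other than the $b^{h_j}$ have product $\lesssim1$.
For the first range we may instead use the bound $[X']_t$. The number of
residues $x\bmod3^K$ is therefore
\begin{equation}\label{eq:product}
 \lesssim\min\Big\{[X']_t,\ \prod_{j<\min\{\ell,J\}}b^{h_j}\Big\}
 \prod_{\ell\leq j<J}b^{h_j}.
\end{equation}

To sum the $h_j$, let
\[
 \phi(\sigma)=(\gamma_R-\alpha+\alpha\sigma)^+\in[0,\gamma_R],
 \qquad e_j=(2^{-R}-\sigma_{j+\ell})^+.
\]
We claim that
\begin{equation}\label{eq:potential}
 h_j+\phi(\sigma_{j+\ell})\leq\gamma_R+\phi(\sigma_j)+e_j.
\end{equation}
This is clear if $h_j=0$. Otherwise \eqref{eq:W} gives
$h_j\leq\eta_R+\alpha\sigma_j-\alpha\sigma_{j+\ell}$. We also have
\begin{align*}
 \alpha\sigma_j&\leq\phi(\sigma_j)+\alpha-\gamma_R,\\
 \phi(\sigma_{j+\ell})-\alpha\sigma_{j+\ell}
 &\leq\max\{\gamma_R-\alpha,-\alpha2^{-R}\}+e_j.
\end{align*}
When the three inequalities are added, the constants sum to
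$\max\{\eta_R,\gamma_R\}=\gamma_R$. This proves the claim.

Summing \eqref{eq:potential} over $j<J$ gives
$\sum_{j<J}h_j\leq\gamma_R(J+\ell)+\sum_{j<J}e_j$. Now \eqref{eq:count}
follows from \eqref{eq:agree} and \eqref{eq:product}.

Finally, let $R=1$ and $\ell\leq J$. For $j<\ell$ we have
\begin{equation}\label{eq:first}
 h_j+2\phi(\sigma_{j+\ell})\leq2\gamma+e_j.
\end{equation}
This is clear if $h_j=0$, and it follows from \eqref{eq:potential} if
$\phi(\sigma_{j+\ell})=0$. In the remaining case \eqref{eq:W1} gives
$h_j\leq2\alpha(1-\sigma_{j+\ell})=2\gamma-2\phi(\sigma_{j+\ell})$.
Add half of \eqref{eq:first} for $j<\ell$ to \eqref{eq:potential} for
$\ell\leq j<J$. The result is
\[
 \frac12\sum_{j<\ell}h_j+\sum_{\ell\leq j<J}h_j
 \leq\gamma J+\sum_{j<J}e_j.
\]
Bounding the minimum in \eqref{eq:product} by the geometric mean, we
obtain \eqref{eq:count2}.
\end{proof}

We will use the following observation several times. By
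Lemma~\ref{lem:stars}, fewer than $N^\epsilon$ points of a set
$X'\subset X$ fail to be the centre of a star in $X'$. For the rest of the
paper we may assume that $\#X\geq N^{1/4}$ and that $\epsilon$ is
sufficiently small.

\begin{lem}\label{lem:K}
There are $1\leq K<n$ and a set $X_1\subset X$, whose elements are
distinct modulo $3^K$, such that
\begin{equation}\label{eq:K}
 \#X\lesssim\#X_1\lesssim(N/3^K)^3\,3^{2\gamma_3K}.
\end{equation}
\end{lem}

\begin{proof}
Define the level of a star as the largest $K$ for which its four points
are congruent modulo $3^K$. For each centre, choose a star of maximal
level. By pigeonholing, there is $X'\subset X$ with $\#X\lesssim\#X'$ on
which the level $K$ and the depth $t\leq K$ are constant.

Each class modulo $3^{K+1}$ contains fewer than $N^\epsilon$ points of
$X'$. Otherwise Lemma~\ref{lem:stars} would give a star of higher level
centred in $X'$. Hence $\#X\lesssim[X']_K$, and we form $X_1$ by keeping
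one point of $X'$ from each class modulo $3^K$.

In the chosen stars $x_i/x_0=4^{d_i}$, with $|d_i|\leq N$ and
$3^{K-1}\mid d_i$. So we can apply \eqref{eq:count} with $R=3$ and
$E\ll(N/3^K)^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adic}]
Write $\#X=N^\beta$ and $K=\kappa n$. Since $\#X_1\leq2^K$,
Lemma~\ref{lem:K} gives
\[
 \beta\leq\min\{\alpha\kappa,\ 3-(3-2\gamma_3)\kappa\}+O(\epsilon)
 \leq\frac{24\alpha}{48-31\alpha}+O(\epsilon).
\]
The fraction equals $0.5324\ldots$, so it suffices to fix a small
$\epsilon$.
\end{proof}

\subsection{The leading digits}

From now on $\lambda\in\bN$, so that $X\subset C$. The \emph{position} of
$x\in X$ is the point $\log_3x$ of $\bR/\bZ$. All positions lie in the
image under $\log_3$ of the Cantor set
\[
 \Big\{1+\sum_{j\geq1}\xi_j3^{-j}:\xi_j\in\{0,1\}\Big\}\subset[1,3/2].
\]
Consequently, for $0<\rho\leq\rho'\leq1$, the positions in an arc of
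length $\rho'$ are covered by $O((\rho'/\rho)^\alpha)$ arcs of length
$\rho$. We need a version of this fact which allows the multiples of
$\theta=\log_34$ to be unevenly distributed.

For $0\leq u\leq n$ and $\rho>0$, put
\begin{gather*}
 \Gamma_u=\{(d,l)\in\bZ^2:4^d\equiv1\bmod3^u\},\\
 Q_\rho=\{(d,l)\in\bR^2:|d|\leq N,\ |d\theta-l|\leq\rho\},
 \qquad B(u,\rho)=\#(\Gamma_u\cap Q_\rho).
\end{gather*}
If $x,4^dx\in X$ are congruent modulo $3^u$ and their positions are within
$\rho$, then $(d,l)\in\Gamma_u\cap Q_\rho$ for some $l$. The lattice
$\Gamma_u$ has determinant $\asymp3^u$. Recall the standard fact that, if
the lattice points in a symmetric convex body span the plane, their number
is comparable to the area divided by the determinant. Thus
\begin{equation}\label{eq:lattice}
 B(u,\rho)\asymp N\rho\,3^{-u}
 \quad\text{if }\Gamma_u\cap Q_\rho\text{ spans }\bR^2.
\end{equation}
This always applies when $\rho=1$. A \emph{dyadic} number will mean one of
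$1,1/2,1/4,\dots$.

\begin{lem}\label{lem:cover}
Let $\rho\leq\rho'$ be dyadic. Suppose that $Y\subset X$ lies in one class
modulo $3^u$ and that its positions lie in an arc of length $\rho'$. Then
these positions are covered by
$O\big((B(u,\rho')/B(u,\rho))^\alpha\big)$ arcs of length $\rho$.
\end{lem}

\begin{proof}
If $\Gamma_u\cap Q_\rho$ spans the plane, the ratio is
$\asymp\rho'/\rho$ by \eqref{eq:lattice}, and we are done.

Suppose next that $\Gamma_u\cap Q_{\rho'}$ does not span the plane. If it
is $\{0\}$, then $\#Y\leq1$. Otherwise it has the form
$\{j(d,l):|j|\leq J\}$ with $J\geq1$. Put $\xi=|d\theta-l|>0$ and
$\xi'=\max\{\xi,\rho\}$. The positions of $Y$ lie in a progression with
$2J+1$ terms and step $\xi$, where $J\xi\leq1$. So they are covered by
$O(1+(J\xi/\xi')^\alpha)$ arcs of length $\xi'$, and in each of these they
are covered by $O(1)$ arcs of length $\rho$. Since $B(u,\rho')=2J+1$ and
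$B(u,\rho)\leq3\xi'/\xi$, this is the required bound.

In the remaining case, let $\rho_1\in(\rho,\rho']$ be the least dyadic
number for which $\Gamma_u\cap Q_{\rho_1}$ spans the plane. Use the first
case from $\rho'$ to $\rho_1$, halve the arcs, and use the second case
from $\rho_1/2$ to $\rho$. The result follows because
$B(u,\rho_1/2)\leq B(u,\rho_1)$.
\end{proof}

The \emph{width} of a star is the largest distance from the position of
its centre to the position of another of its points. By the theory of
linear forms in logarithms, $\|d\alpha\|\gg d^{-13.3}$ for $d\geq1$; see
\cite[Lemma 2.2]{Lag}. As $\theta=2\alpha$, all widths lie in $O(n)$
dyadic ranges $(\rho/2,\rho]$. We need no other Diophantine information.

\subsection{Combining the two ends}

Take $X_1$ and $K$ from Lemma~\ref{lem:K}. From now on, all stars are
taken inside $X_1$, so their depths are less than $K$. For each centre,
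choose a star of minimal width. By pigeonholing, there is
$X_2\subset X_1$ with $\#X\lesssim\#X_2$ on which these stars have the
same depth $t$, and widths in the same dyadic range $(\rho/2,\rho]$. Put
\[
 E=B(t,\rho).
\]
Each ratio $x_i/x_0$ in these stars takes at most $E$ values.

By minimality and Lemma~\ref{lem:stars}, an arc of length $\rho/2$
contains the positions of fewer than $N^\epsilon$ points of $X_2$. So
Lemma~\ref{lem:cover} gives
\begin{equation}\label{eq:cell}
 \#Y\lesssim\big(B(u,\rho')/B(u,\rho)\big)^\alpha
\end{equation}
whenever $Y\subset X_2$ lies in one class modulo $3^u$ and has its
positions in an arc of dyadic length $\rho'\geq\rho$.

The next lemma deals with the third difficulty of
Section~\ref{sec:idea}.

\begin{lem}\label{lem:classes}
Let $P=N/(E(\#X)^{1/\alpha})$. There is $X_3\subset X_2$ such that
\[
 \#X\lesssim\#X_3,\qquad[X_3]_t\lesssim3^{\gamma t}P.
\]
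\end{lem}

\begin{proof}
We first define an integer $m\in[0,t]$. If $\Gamma_t\cap Q_\rho$ spans the
plane, let $m=0$. Otherwise this set, which contains a nonzero vector,
lies in $\bZ z$ for a primitive vector $z$ of $\bZ^2$, and $z\in Q_\rho$.
Let $m\leq t$ then be maximal with $z\in\Gamma_m$, so that
$\Gamma_t\cap\bZ z=3^{t-m}\bZ z$. Using \eqref{eq:lattice} in the first
case and counting multiples of $z$ in the second, we have
\begin{equation}\label{eq:m}
 B(m,\rho)\gg3^{t-m}E.
\end{equation}

Call a star \emph{separated} if its points are distinct modulo $3^m$. By
Lemma~\ref{lem:stars}, every $Y\subset X_1$ with $[Y]_m\geq N^\epsilon$
contains a separated star.

Suppose first that at least half of the points of $X_2$ are not centres of
separated stars. This includes the case $m=0$. Let $X_3$ be the set of
these points. Then $[X_3]_m<N^\epsilon$. By \eqref{eq:cell} with $u=m$
and $\rho'=1$, and by \eqref{eq:m},
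\[
 \#X\lesssim\big(N/(3^{t-m}E)\big)^\alpha.
\]
Hence $[X_3]_t\lesssim3^{t-m}\lesssim P$, which suffices.

In the other case $m>0$, so $z$ is defined. For each point of $X_2$ which
is the centre of a separated star, choose such a star of minimal width.
Pigeonhole to a set $X_3$ with $\#X\lesssim\#X_3$ on which these stars
have the same depth $t'<m$, and widths in the same dyadic range
$(\rho'/2,\rho']$. The choice of $X_2$ implies $\rho'\geq\rho$. Put
\[
 G=N\rho'/B(m,\rho').
\]

By minimality, the points of $X_3$ with positions in an arc of length
$\rho'/2$ occupy fewer than $N^\epsilon$ classes modulo $3^m$. All
positions are covered by $O((\rho')^{-\alpha})$ such arcs. So
\eqref{eq:cell} and \eqref{eq:m} give
\[
 \#X\lesssim\Big(\frac{B(m,\rho')}{\rho'B(m,\rho)}\Big)^\alpha
 \ll\Big(\frac N{3^{t-m}EG}\Big)^\alpha,
\]
that is,
\begin{equation}\label{eq:G}
 3^{t-m}G\lesssim P.
\end{equation}

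Each chosen separated star has $x_1/x_0=4^d$ for some
$(d,l)\in\Gamma_{t'}\cap Q_{\rho'}$ outside $\Gamma_m$. The set
$\Gamma_{t'}\cap Q_{\rho'}$ also contains the primitive vector
$z\in\Gamma_m$, so it spans the plane. Choose one of its points from each
class modulo $\Gamma_m$ which it meets. The translates of
$\Gamma_m\cap Q_{\rho'}$ by these points are disjoint subsets of
$\Gamma_{t'}\cap Q_{2\rho'}$. By \eqref{eq:lattice}, there are
$O(3^{-t'}G)$ such classes.

The class of $(d,l)$ modulo $\Gamma_m$ determines
$v_1\bmod3^{m-t'}$. We apply \eqref{eq:count} with $R=1$, with depth $t'$,
and with $m-t'$ in place of $K$. This gives
$[X_3]_{m-t'}\lesssim3^{-t'}G\,3^{\gamma m}$. By \eqref{eq:G},
\[
 [X_3]_t\leq3^{t-m+t'}[X_3]_{m-t'}
 \lesssim3^{t-m}G\,3^{\gamma m}\lesssim3^{\gamma t}P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write
\[
 \#X=N^\beta,\quad E=N^e,\quad[X_3]_t=N^f,\quad K=\kappa n,\quad t=un,
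\]
and put $p=1-e-\beta/\alpha$, so that $P=N^p$. Up to additive errors
$O(\epsilon)$, which we suppress, we have
\begin{align}
 \beta&\leq3(1-\kappa)+2\gamma_3\kappa,\label{eq:a}\\
 \beta&\leq3e+2\gamma_3\kappa,\label{eq:b}\\
 \beta&\leq e+\gamma\kappa+f/2,\label{eq:c}\\
 \beta&\leq f+\alpha(1-u-e),\label{eq:d}\\
 f&\leq\gamma u+p.\label{eq:e}
\end{align}
Here \eqref{eq:a} is Lemma~\ref{lem:K}. For \eqref{eq:b} and \eqref{eq:c},
apply Proposition~\ref{prop:count} to $X_3$ with the stars of depth $t<K$
chosen for $X_2$, recalling that $\#X_3=[X_3]_K$. We use \eqref{eq:count}
with $R=3$ and $E^3$ vectors, and \eqref{eq:count2} with $E$ vectors.
Inequality \eqref{eq:d} is \eqref{eq:cell} with $\rho'=1$, summed over the
classes modulo $3^t$ which meet $X_3$. Finally, \eqref{eq:e} is
Lemma~\ref{lem:classes}.

Inequality \eqref{eq:d} says that $u\leq f/\alpha+p$. Substituting this in
\eqref{eq:e} gives
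\[
 \frac f2\leq\Lambda p,\qquad
 \Lambda=\frac{\alpha(1+\gamma)}{2(\alpha-\gamma)}=1.187748\ldots.
\]
Put $\kappa_0=(3-\beta)/(3-2\gamma_3)$. By \eqref{eq:a} we have
$\kappa\leq\kappa_0$, and then \eqref{eq:b} gives $e\geq1-\kappa_0$.
Since $\Lambda>1$, \eqref{eq:c} yields
\[
 \Big(1+\frac\Lambda\alpha\Big)\beta
 \leq\Lambda-(\Lambda-1)e+\gamma\kappa
 \leq1+(\Lambda+\gamma-1)\kappa_0=1+\mu(3-\beta),
\]
where $\mu=(\Lambda+\gamma-1)/(3-2\gamma_3)=0.162918\ldots$. Restoring the
error term, we conclude that
\[
 \beta\leq\frac{1+3\mu}{1+\mu+\Lambda/\alpha}+O(\epsilon)
 =0.48884\ldots+O(\epsilon).
\]
For a sufficiently small absolute $\epsilon$, this is less than $0.489$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
W. Abram and J. C. Lagarias,
\emph{Intersections of multiplicative translates of $3$-adic Cantor sets},
J. Fractal Geom. \textbf{1} (2014), 349--390.

\bibitem{CS}
E. Corso and P. Shmerkin,
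\emph{Dynamical self-similarity, $L^q$-dimensions and Furstenberg slicing
in $\bR^d$}, arXiv:2409.04608.

\bibitem{Erd}
P. Erd\H{o}s, \emph{Some unconventional problems in number theory},
Math. Mag. \textbf{52} (1979), 67--70.

\bibitem{Hoc}
M. Hochman,
\emph{On self-similar sets with overlaps and inverse theorems for entropy},
Ann. of Math. (2) \textbf{180} (2014), 773--822.

\bibitem{Lag}
J. C. Lagarias, \emph{Ternary expansions of powers of $2$},
J. Lond. Math. Soc. (2) \textbf{79} (2009), 562--588;
arXiv:math/0512006.

\bibitem{Nar}
W. Narkiewicz,
\emph{A note on a paper of H. Gupta concerning powers of two and three},
Univ. Beograd. Publ. Elektrotehn. Fak. Ser. Mat. Fiz. No. 678--715 (1980),
173--174.

\bibitem{RT}
P. Raghavendra and N. Tan,
\emph{Approximating CSPs with global cardinality constraints using SDP
hierarchies}, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms
(2012), 373--387.

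\bibitem{Shm}
P. Shmerkin,
\emph{On Furstenberg's intersection conjecture, self-similar measures, and
the $L^q$ norms of convolutions},
Ann. of Math. (2) \textbf{189} (2019), 319--391.

\bibitem{Wu}
M. Wu,
\emph{A proof of Furstenberg's conjecture on the intersections of
$\times p$- and $\times q$-invariant sets},
Ann. of Math. (2) \textbf{189} (2019), 707--751.

\bibitem{Yu}
H. Yu, \emph{Ternary expansions of $2^n$}, arXiv:2611.35742.

\end{thebibliography}
\end{document}
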